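\documentclass{article}
\title{Global Product Structure without a quasi-isometric center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ws}{W^s}
\newcommand{\Wc}{W^c}
\newcommand{\Wu}{W^u}
\newcommand{\Wcs}{W^{cs}}
\newcommand{\Wcu}{W^{cu}}
\newcommand{\tM}{\tilde M}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\inv}{^{-1}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{defn}{\bf Definition}

\begin{document}
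\maketitle

\begin{abstract}
Consider an absolutely partially hyperbolic diffeomorphism whose stable and
unstable foliations are quasi-isometric. With no assumption on the geometry of
the center leaves, it has Global Product Structure if the center is
one-dimensional, if both strong bundles are one-dimensional, or if the
fundamental group is virtually nilpotent. This covers all manifolds of
dimension at most four.

If the center is one-dimensional, the system is moreover leaf conjugate to an
affine map of an infranilmanifold.
\end{abstract}

\section{Introduction}

The large-scale geometry of its invariant foliations can determine a dynamical
system almost completely. We study this phenomenon when only the stable and
unstable foliations are known to be well behaved.

A $C^1$ diffeomorphism $f$ of a closed connected manifold $M$ is called
\emph{partially hyperbolic} if it preserves a splitting
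$TM=\Es\oplus\Ec\oplus\Eu$ into non-zero bundles and, for some Riemannian
metric and constants $0<\lambda<\hat\gamma<1<\gamma<\mu$, unit vectors in the
respective bundles satisfy
\[
  \|Tf v^s\|<\lambda<\hat\gamma<\|Tf v^c\|<\gamma<\mu<\|Tf v^u\|.
\]
This is the \emph{absolute} form of the definition, the only one used here.
We call a foliation $W$ of $M$ \emph{quasi-isometric} if, on the universal
cover $\tM$, the leafwise distance satisfies $d_W\le Q\,d+Q$ for some constant
$Q$. By a theorem of M.~Brin \cite{Brin}, if the stable and unstable foliations
$\Ws$ and $\Wu$ are quasi-isometric, then $\Ec$, $\Ecs=\Ec\oplus\Es$, and
$\Ecu=\Ec\oplus\Eu$ are uniquely integrable. Denote the resulting foliations by
$\Wc$, $\Wcs$, and $\Wcu$. The system has \emph{Global Product Structure} if,
for all $x,y\in\tM$, each of the following sets is a single point:
\begin{enumerate}
  \item $\Wu(x)\cap\Wcs(y)$,
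  \item $\Ws(x)\cap\Wcu(y)$,
  \item $\Wc(x)\cap\Ws(y)$, provided $x\in\Wcs(y)$, and
  \item $\Wc(x)\cap\Wu(y)$, provided $x\in\Wcu(y)$.
\end{enumerate}

A.~Hammerlindl established Global Product Structure when all three of $\Ws$,
$\Wc$, and $\Wu$ are quasi-isometric \cite[Theorem 1.1]{ham-qi}. The hypothesis
on $\Wc$ already fails for automorphisms of Heisenberg nilmanifolds, and he
asked whether it can be dropped \cite[Question 1.2]{ham-qi}. Our first result
removes it in three settings and weakens it in general.

\begin{thm}\label{main}
  Let $f:M\to M$ be partially hyperbolic with $\Ws$ and $\Wu$ quasi-isometric.
  Any one of the following conditions implies that $f$ has Global Product
  Structure:
  \begin{itemize}
    \item[(a)] $\dim\Ec=1$;
    \item[(b)] $\dim\Es=\dim\Eu=1$;
    \item[(c)] $\pi_1(M)$ is virtually nilpotent;
    \item[(d)] distance along center leaves in $\tM$ satisfies
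    $d_c\le C(1+d)^\beta$ for some $C$ and some $\beta<\beta_0$, where
    $\beta_0>1$ is the constant in \eqref{beta}.
  \end{itemize}
\end{thm}

\begin{cor}
  In dimension at most four, every partially hyperbolic diffeomorphism with
  $\Ws$ and $\Wu$ quasi-isometric has Global Product Structure.
\end{cor}

In case (a) we obtain a classification. A \emph{leaf conjugacy} from $A$ to $f$
is a homeomorphism $h$ taking each center leaf $L$ of $A$ to a center leaf of
$f$, with $h(A(L))=f(h(L))$.

\begin{thm}\label{class}
  Let $f:M\to M$ be partially hyperbolic with $\dim\Ec=1$ and with $\Ws$ and
  $\Wu$ quasi-isometric. Then $f$ is leaf conjugate to a partially hyperbolic
  affine map of an infranilmanifold. In particular, $M$ is homeomorphic to an
  infranilmanifold.
\end{thm}

The closest earlier results either prescribe the manifold or retain the
hypothesis on $\Wc$. Hammerlindl proved Global Product Structure and leaf
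conjugacy under the assumptions of Theorem \ref{class} when $M$ is a torus
\cite{ham-torus} or a three-dimensional nilmanifold \cite{ham-nil}.
S.~Sandfeldt has related results for quotients of products of Heisenberg and
abelian groups \cite{Sandfeldt}. On a general manifold, Hammerlindl showed that
$\pi_1(M)$ has polynomial growth if $\dim\Ec=1$ and all three foliations are
quasi-isometric \cite{ham-poly}. There, as in the work of Brin and A.~Manning
on Anosov systems \cite{BM}, polynomial growth is deduced from the product
structure. We proceed in the opposite order. Polynomial growth is proved first,
by a separation and double counting argument in $\tM\times\tM$, and this
reduces case (a) to case (c).

Case (c) comes from a criterion which applies to any fundamental group. In
Section \ref{splittings} we attach to a group automorphism $\Phi$ a set
$\Sigma(\Phi)\subset(0,\infty)$, its \emph{coarse spectrum}. This set is finite
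when the group is virtually nilpotent.

\begin{thm}\label{introgap}
  Let $f:M\to M$ be partially hyperbolic with $\Ws$ and $\Wu$ quasi-isometric,
  and let $f_*$ be the induced automorphism of $\pi_1(M)$. Either $f$ has
  Global Product Structure, or $\Sigma(f_*)$ contains one of the intervals
  $(\lambda,\hat\gamma)$ and $(\gamma,\mu)$.
\end{thm}

We do not settle Hammerlindl's question in full. The following case remains.

\begin{question}
  Suppose $\Ws$ and $\Wu$ are quasi-isometric, both $\Ec$ and one of the strong
  bundles have dimension at least two, and $\Sigma(f_*)$ contains an interval.
  Must $f$ have Global Product Structure?
\end{question}

The affine models in Theorem \ref{class} can have complicated center
foliations. One of them gives negative answers to Questions 1.5 and 1.8 of
\cite{ham-qi}.

\begin{thm}\label{introex}
  There is a partially hyperbolic automorphism of a nine-dimensional
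  nilmanifold with $\Ws$, $\Wc$, and $\Wu$ quasi-isometric such that, on every
  finite cover, $\Wc$ has non-trivial holonomy and has both circles and lines
  as leaves.
\end{thm}

Section \ref{apps} lists some consequences. Section \ref{splittings} proves
Theorem \ref{introgap} and cases (c) and (d) of Theorem \ref{main}. Cases (b)
and (a) are proved in Sections \ref{holonomy} and \ref{growth}, Theorem
\ref{class} in Section \ref{conjugacy}, and Theorem \ref{introex} in Section
\ref{examples}.

\section{Applications}\label{apps}

Question 1.9 of \cite{ham-qi} asks which 3-manifolds carry a partially
hyperbolic system with quasi-isometric strong foliations. Some manifolds were
excluded in \cite{ham-exp}, and Hammerlindl and R.~Potrie suggested that only
nilmanifolds occur \cite[Section 14]{HP}. Up to finite covers, this is correct.

\begin{cor}
  For a partially hyperbolic diffeomorphism of a closed 3-manifold $M$, the
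  foliations $\Ws$ and $\Wu$ are both quasi-isometric if and only if $M$ is
  finitely covered by a nilmanifold.
\end{cor}

One direction is Theorem \ref{class}. The other is known, since the strong
foliations are quasi-isometric on any 3-manifold with nilpotent fundamental
group \cite{BBI}, \cite[Theorem 1.16]{Parwani}.

Theorem 1.3 of \cite{ham-qi} says that all center leaves are homeomorphic if
$\pi_1(M)$ is abelian, the strong foliations are quasi-isometric, and there is
Global Product Structure. By case (c), the last assumption is redundant.

\begin{cor}
  If $f:M\to M$ is partially hyperbolic, $\Ws$ and $\Wu$ are quasi-isometric,
  and $\pi_1(M)$ is abelian, then all center leaves are homeomorphic.
\end{cor}

By Theorem \ref{introex}, ``abelian'' cannot be replaced by ``nilpotent'' here,
even after passing to a finite cover.

\section{Splittings}\label{splittings}

Until the end of Section \ref{conjugacy}, $f$ is partially hyperbolic and $\Ws$
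and $\Wu$ are quasi-isometric. Unless stated otherwise, we work on $\tM$ and
keep the same names for lifted objects. The deck group is $\Gamma$, and the
automorphism $\Phi=f_*$ is defined by $f\circ g=\Phi(g)\circ f$.

Choose the metric so that the three bundles are nearly orthogonal. Then
$\|Tf|_{\Ecs}\|\le\gamma$ and $\|Tf\inv|_{\Ecu}\|\le\hat\gamma\inv$. Fix
$\Lambda>\max\{\|Tf\|,\|Tf\inv\|\}$. As noted in \cite[Section 3]{ham-qi}, after
increasing $Q$ we have $d_u\le Q\,d$ and $d_s\le Q\,d$, with no additive
constant. Write $\Wu_T(X)$ for the set of points within unstable distance $T$
of $X$, and likewise $\Ws_T(X)$. Put
\[
  D_n(x,y)=d(f^nx,f^ny).
\]
Then $D_n\le\Lambda^{|n|}d$ for all $n\in\Z$, and for $n\ge0$,
\begin{equation}\label{basic}
\begin{aligned}
  D_n(x,y)&\ge Q\inv\mu^n d_u(x,y) &&\text{if } y\in\Wu(x),\\
  D_n(x,y)&\le \gamma^n d_{cs}(x,y) &&\text{if } y\in\Wcs(x),\\
  D_n(x,y)&\le d_s(x,y) &&\text{if } y\in\Ws(x).
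\end{aligned}
\end{equation}
Each statement about $\Wu$ and $\Wcs$ has a counterpart for $\Ws$ and $\Wcu$,
obtained by inverting $f$. We use these counterparts freely.

We begin with some standard observations. By \eqref{basic}, an unstable leaf and
a center-stable leaf share at most one point. A center-stable leaf therefore
meets a small foliation box in at most one plaque, so it is closed and embedded.
The same holds for $\Wc(x)$, which is a connected component of the transverse
intersection $\Wcs(x)\cap\Wcu(x)$. Finally, transversality and holonomy along
compact leafwise paths show that
\begin{equation}\label{open}
  \{(x,z):\Wu(x)\cap\Wcs(z)\ne\emptyset\}\quad\text{is open.}
\end{equation}
On this set the intersection point varies continuously, and its leafwise
distances to $x$ and $z$ are locally bounded.

\begin{lemma}\label{criterion}
  Suppose that for each $r$ there is $T$ such that
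  \[
    y\in\Wu(x)\cap\Wcs(z)\ \text{ and }\ d(x,z)\le r
    \quad\Rightarrow\quad d_u(x,y)\le T.
  \]
  Then item 1 of Global Product Structure holds. Independently of this
  assumption, items 1 and 2 together imply items 3 and 4.
\end{lemma}

\begin{proof}
  Fix $z$. The set of $x$ for which $\Wu(x)$ meets $\Wcs(z)$ is non-empty and
  open. If points $x_k$ of this set converge to $x$, the intersection points
  $y_k$ have $d_u(x_k,y_k)$ bounded. They accumulate on a point of $\Wu(x)$,
  which lies in the closed set $\Wcs(z)$. Hence the set is all of $\tM$.

  For item 4, join $x$ to $y$ by a path $p_t$ in $\Wcu(y)$. By item 1,
  $\Wu(p_t)\cap\Wcs(x)$ defines a path in $\Wcs(x)\cap\Wcu(x)$ from $x$ to a
  point of $\Wu(y)$. This path stays in $\Wc(x)$. Item 3 is symmetric.
\end{proof}

Case (d) is a refinement of the estimate in \cite[Lemma 3.5]{ham-qi}. Set
\begin{equation}\label{beta}
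  \beta_0=\min\left\{\frac{\log(\Lambda/\gamma)}{\log(\Lambda/\mu)},\
  \frac{\log(\Lambda\hat\gamma)}{\log(\Lambda\lambda)}\right\}>1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(d).]
  We may assume $\beta\ge1$. Consider $y\in\Wu(x)$, $w\in\Wc(y)$, and
  $z\in\Ws(w)$ with $d(x,z)\le r$, where $r\ge1$. We claim that
  $T=\max\{d_u(x,y),d_s(w,z)\}$ is bounded in terms of $r$. By symmetry, suppose
  $T=d_u(x,y)$, and suppose $T\ge2Qr$. Since $d(y,w)\le2T+r$,
  \[
    Q\inv\mu^nT\le D_n(x,z)+D_n(z,w)+D_n(w,y)
    \le\Lambda^nr+T+C\gamma^n(1+2T+r)^\beta.
  \]
  Take the largest $n\ge0$ with $\Lambda^nr\le\mu^nT/(2Q)$. Then
  \[
    \Lambda^nr\le\frac{\mu^nT}{2Q}\le C'\gamma^nT^\beta
    \le C''\gamma^n(\Lambda/\mu)^{\beta n},
  \]
  where the constants may depend on $r$. As
  $\gamma(\Lambda/\mu)^\beta<\Lambda$, this bounds $n$, and hence $T$.

  The points $z\in\Wcs(y)$ for which $\Ws(z)$ meets $\Wc(y)$ form an open subset
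  of $\Wcs(y)$. By the claim with $x=y$, and because $\Wc(y)$ is closed, this
  subset is also closed. It is therefore the whole leaf. The claim now gives the
  hypothesis of Lemma \ref{criterion}, and the same argument applies to $f\inv$.
\end{proof}

Without control of the center leaves, we need another way to compare
$D_n(y,z)$ with $d(y,z)$ for $z\in\Wcs(y)$. We use a weighted form of the
flaring condition of M.~Bestvina and M.~Feighn \cite{BF}.

\begin{defn}
  Let $\Phi$ be an automorphism of a finitely generated group with word length
  $|\cdot|$. A number $\nu>0$ is \emph{regular} if for every $K>0$ there is
  $k\ge1$ such that
  \[
    \max\{\nu^{-k}|\Phi^kg|,\ \nu^k|\Phi^{-k}g|\}\ge K|g|
  \]
  for all but finitely many $g$. The \emph{coarse spectrum} $\Sigma(\Phi)$ is
  the set of positive numbers which are not regular.
\end{defn}

\begin{remark}
  The set $\Sigma(\Phi)$ is unchanged if we change the generating set or compose
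  $\Phi$ with an inner automorphism. Thus $\Sigma(f_*)$ depends only on the
  homotopy class of $f$. Also, $\Sigma(\Phi\inv)=\Sigma(\Phi)\inv$.
\end{remark}

\begin{prop}\label{gap}
  If $\nu\in(\gamma,\mu)$ is regular for $f_*$, there is $C$ such that
  \begin{align}
    D_n(y,z)&\le C\nu^n(d(y,z)+1)
      &&\text{for } z\in\Wcs(y),\ n\ge0,\label{tame}\\
    d_u(x,y)&\le C(d(x,z)+1)
      &&\text{for } y\in\Wu(x)\cap\Wcs(z).\label{linear}
  \end{align}
\end{prop}

\begin{proof}
  Fix $o\in\tM$. The map $g\mapsto go$ is a quasi-isometry; let $c$ be its
  multiplicative constant. Given any $y,z\in\tM$, choose $a,b\in\Gamma$ with
  $ao$ and $bo$ uniformly close to $y$ and $z$, and put $g=a\inv b$. Then
  $d(y,z)\le c|g|+O(1)$ and, for each fixed $k$,
  $D_{\pm k}(y,z)\ge c\inv|\Phi^{\pm k}g|-O(1)$. Regularity with $K=3c^2$ gives
  $k$ and $R_0$ such that
  \begin{equation}\label{flare}
    \max\{\nu^{-k}D_k(y,z),\ \nu^kD_{-k}(y,z)\}\ge2d(y,z)
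    \quad\text{if } d(y,z)\ge R_0.
  \end{equation}

  Now let $z\in\Wcs(y)$ and put $e_j=\nu^{-jk}D_{jk}(y,z)$. Since $\gamma<\nu$,
  the sequence $e_j$ tends to zero. Suppose
  $D_k(y,z)>\nu^k\max\{d(y,z),R_0\}$. Then $e_1>e_0$, and \eqref{flare} applied
  to $f^ky$ and $f^kz$ forces $e_2\ge2e_1$. In particular $D_{2k}(y,z)\ge R_0$,
  and by induction $e_{j+1}\ge2e_j$ for all $j\ge1$. This is a contradiction.
  Hence $D_k(y,z)\le\nu^k\max\{d(y,z),R_0\}$ for every such pair, and iterating
  gives \eqref{tame}.

  For \eqref{linear}, put $T=d_u(x,y)$ and $r=d(x,z)$. Then
  \[
    Q\inv\mu^nT\le D_n(x,z)+D_n(z,y)\le\Lambda^nr+C\nu^n(T+r+1).
  \]
  Fix $n$ with $Q\inv\mu^n>C\nu^n$, solve for $T$, and enlarge $C$.
\end{proof}

Theorem \ref{introgap} follows from Lemma \ref{criterion} and Proposition
\ref{gap}, applied to $f$ and $f\inv$. The next result then gives Theorem
\ref{main}(c).

\begin{prop}\label{nilspec}
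  An automorphism $\Phi$ of a finitely generated virtually nilpotent group has
  finite coarse spectrum.
\end{prop}

\begin{proof}
  The group has a characteristic, torsion-free, nilpotent subgroup of finite
  index. Restricting to it does not change the spectrum, since the inclusion is
  a quasi-isometry and each $\Phi^{\pm k}$ is Lipschitz. By Malcev's theorem,
  we may then assume that the group is a lattice in a simply connected nilpotent
  Lie group, and that $\Phi$ is induced by an automorphism $\alpha$ of the Lie
  algebra $\n$.

  Let $\n=\n_1\supset\n_2\supset\cdots$ be the lower central series, and choose
  complements $\n_i=V_i\oplus\n_{i+1}$. For $X=\sum X_i$ with $X_i\in V_i$, set
  $\rho(X)=\max_i\|X_i\|^{1/i}$. Y.~Guivarc'h \cite{Guivarch} showed that, up to
  multiplicative constants,
  \begin{equation}\label{guiv}
    1+|g|\ \asymp\ 1+\rho(\log g).
  \end{equation}
  The same estimate holds on the Lie group for the distance from the identity
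  in a left-invariant metric.

  Let $\alpha_i$ be the map induced on $V_i\cong\n_i/\n_{i+1}$. The
  $V_i$-component of $\alpha^kX$ is $\alpha_i^kX_i$ plus a linear function of
  the $X_j$ with $j<i$, and the latter has norm $O(\rho(X)^{i-1})$ when
  $\rho(X)\ge1$. So, for fixed $k\in\Z$ and as $\rho(X)\to\infty$,
  \[
    \nu^{-k}\rho(\alpha^kX)
    =\max_i\|(\nu^{-i}\alpha_i)^kX_i\|^{1/i}+o(\rho(X)).
  \]
  For all but finitely many $\nu$, none of the maps $B_i=\nu^{-i}\alpha_i$ has
  an eigenvalue of modulus one. Given $K$, every large $k$ then satisfies
  $\max\{\|B_i^kv\|,\|B_i^{-k}v\|\}\ge K^i\|v\|$ for all $i$ and $v\in V_i$.
  By \eqref{guiv}, such a $\nu$ is regular.
\end{proof}

\section{Holonomy}\label{holonomy}

This section proves the following result. Applied to $f$ and $f\inv$, and
combined with Lemma \ref{criterion}, it gives Theorem \ref{main}(b).

\begin{thm}\label{uone}
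  If $\dim\Eu=1$, then every center-stable leaf is dense in $M$, and on $\tM$
  every unstable leaf meets every center-stable leaf.
\end{thm}

The idea is that center-stable holonomy cannot stretch the most slowly growing
unstable segments very far. We first need a finiteness lemma. For a related use
of the Hausdorff metric, see \cite{ham-cs}.

\begin{lemma}\label{finite}
  The collection $\K$ of non-empty closed $\Wcs$-saturated subsets of $M$ is
  finite.
\end{lemma}

\begin{proof}
  With the Hausdorff metric, $\K$ is compact, and $f$ acts on it bijectively.
  Choose $\epsilon>0$ so that $\Wu_1(x)$ meets $\Wcs(z)$ whenever
  $d(x,z)\le\epsilon$. If $K,K'\in\K$ are within $\epsilon$ of each other, then
  $f^{-n}K$ and $f^{-n}K'$ are within $\mu^{-n}$. Cover $\K$ by finitely many,
  say $k$, sets of diameter at most $\epsilon$. For every $n$, their images
  under $f^{-n}$ cover $\K$ and have diameter at most $\mu^{-n}$. Hence $\K$ has
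  at most $k$ elements.
\end{proof}

For the rest of the section, assume $\dim\Eu=1$.

\begin{defn}
  An unstable segment $J\subset\tM$ with endpoints $x\ne y$ is
  \emph{$T$-bounded} if $d_u(x',y')\le T$ whenever $x'\in\Wcs(x)$ and
  $y'\in\Wcs(y)$ lie on a common unstable leaf.
\end{defn}

\begin{lemma}\label{strip}
  Let $J$ be $T$-bounded. An unstable leaf which meets one center-stable leaf
  through $J$ meets all of them, and does so in a segment of length at most $T$.
\end{lemma}

\begin{proof}
  Let $L$ be a center-stable leaf through $J$. Let $O$ be the non-empty set of
  $p\in L$ such that $\Wu(p)$ meets $\Wcs(z)$ for all $z\in J$. For $p\in O$,
  the map $z\mapsto\Wu(p)\cap\Wcs(z)$ is continuous and injective on $J$. Its
  image is therefore a segment containing $p$, of length at most $T$.

  By \eqref{open} and compactness of $M$, there is $\delta>0$ such that, if
  $d(p,p')<\delta$, then $\Wu(p')$ meets every center-stable leaf through
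  $\Wu_T(p)$. Thus $O$ contains its own $\delta$-neighbourhood in $L$, and so
  $O=L$.
\end{proof}

\begin{lemma}\label{slow}
  Let $K\in\K$ satisfy $f(K)=K$, and let $\tilde K$ be its preimage in $\tM$.
  For some $T$, there is a $T$-bounded segment with an endpoint in $\tilde K$.
\end{lemma}

\begin{proof}
  Let $b_n$ be the minimum length of $f^n(I)$ over unstable segments $I$ of
  length one with an endpoint in $\tilde K$. Then $b_{n+m}\ge\mu^mb_n$ and
  $b_n\ge\mu^n$. Choose minimizing segments $I_n$ whose endpoints
  $x_n\in\tilde K$ lie in a fixed compact set. Along a subsequence, $I_n\to I$
  and $x_n\to x\in\tilde K$. Let $y$ be the midpoint of $I$, and fix $m$ with
  $\mu^m>Q$. We claim that the segment from $x$ to $y$ is $\Lambda^m$-bounded.

  Suppose instead that $x'\in\Wcs(x)$ and $y'\in\Wcs(y)\cap\Wu(x')$ satisfy
  $d_u(x',y')>\Lambda^m$. For large $n$ in the subsequence, the points
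  \[
    x_n'=\Wu(x')\cap\Wcs(x_n)\quad\text{and}\quad y_n=\Wu(x_n)\cap\Wcs(y)
  \]
  exist and converge to $x'$ and $y$. Moreover, $y_n\in I_n$, and the distances
  $d_{cs}(x_n,x_n')$ and $d_{cs}(y_n,y')$ are bounded. The unstable segment from
  $f^{-m}x_n'\in\tilde K$ to $f^{-m}y'$ has length at least one. Therefore
  \[
    \mu^mb_n\le b_{n+m}\le Q\,D_n(x_n',y')
    \le Q\,D_n(x_n,y_n)+O(\gamma^n)\le Q\,b_n+O(\gamma^n).
  \]
  Dividing by $b_n$ and letting $n\to\infty$ gives $\mu^m\le Q$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uone}.]
  Let $K\in\K$ be minimal under inclusion. By Lemma \ref{finite}, we may replace
  $f$ by an iterate and assume $f(K)=K$. Take a $T$-bounded segment $J$ from
  Lemma \ref{slow}, and let $S$ be the union of the center-stable leaves through
  $J$. By Lemma \ref{strip}, $S\subset\Wu_T(\tilde K)$.

  Let $K_n\in\K$ be the closure of the projection of $f^{-n}(S)$ to $M$. It
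  contains a leaf of $K$, hence all of $K$, and it lies within $\mu^{-n}T$ of
  $K$. Since $\K$ is finite, $K_n=K$ for large $n$. Thus $K$ has interior. Its
  boundary is a closed, saturated, proper subset of $K$, and so is empty. Hence
  $K=M$, and every center-stable leaf is dense.

  It follows that $\tM$ is covered by the open sets obtained by saturating the
  interiors of the segments $gJ$, $g\in\Gamma$, by center-stable leaves. Let $V$
  be the union of the center-stable leaves meeting a given unstable leaf. By
  Lemma \ref{strip}, each of these open sets is contained in $V$ or disjoint
  from it. As $\tM$ is connected, $V=\tM$.
\end{proof}

\section{Growth}\label{growth}

In this section and the next, $\dim\Ec=1$. Let $\phi_t$ be a unit speed flow
along the center leaves of $\tM$. Theorem \ref{main}(a) is a consequence of case
(c) and the following.

\begin{thm}\label{nilpotent}
  If $\dim\Ec=1$, then $\pi_1(M)$ is virtually nilpotent.
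\end{thm}

The proof studies the set
\[
  P=\{(x,p)\in\tM\times\tM:\Wu(x)\cap\Ws(p)\ne\emptyset\}.
\]
For $(x,p)\in P$, let $y$ be the unique point of intersection, and put
\[
  T(x,p)=\max\{d_u(x,y),d_s(y,p)\}.
\]
By \eqref{basic}, for each $k\ge0$,
\begin{equation}\label{su}
\begin{aligned}
  \text{either}\quad D_k(x,p)&\ge(Q\inv\mu^k-1)\,T(x,p)\\
  \text{or}\quad D_{-k}(x,p)&\ge(Q\inv\lambda^{-k}-1)\,T(x,p).
\end{aligned}
\end{equation}
Fixing a large $k$, as in \cite[Lemma 3.5]{ham-qi}, gives a constant $C_0$ with
\begin{equation}\label{proper}
  T(x,p)\le C_0\,d(x,p).
\end{equation}

We first show that $P$ divides $\tM\times\tM$ into two sides.

\begin{lemma}\label{sides}
  There is a continuous function $F:\tM\times\tM\to\R$ whose zero set is $P$ and
  such that $F(x,\phi_tx)$ has the same sign as $t$. Moreover, every center leaf
  in $\tM$ is an unbounded line.
\end{lemma}

\begin{proof}
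  Let $\hat P$ be the set of triples $(x,y,p)$ with $y\in\Wu(x)\cap\Ws(p)$. It
  is closed in $\tM^3$ by quasi-isometry. It is connected, since $x$ and $p$ can
  be moved to $y$ along their leaves. Near a given triple, and for a fixed large
  $n$, the points $f^{-n}x$ and $f^{-n}y$ lie on a common plaque of one
  foliation chart of $\Wu$. Likewise $f^np$ and $f^ny$ lie on a common plaque
  of one chart of $\Ws$. Then $y$, together with the positions of $f^{-n}x$ and
  $f^np$ in their plaques, gives local coordinates on $\hat P$. So $\hat P$ is a
  topological manifold of dimension $2\dim M-1$. The map $(x,y,p)\mapsto(x,p)$
  is injective, and is proper by \eqref{proper}. Hence $P$ is a closed subset
  homeomorphic to $\hat P$.

  Next, we claim that
  \begin{equation}\label{once}
    (x,p),(x,p')\in P\ \text{ and }\ p'\in\Wc(p)\quad\Rightarrow\quad p=p'.
  \end{equation}
  Indeed, the corresponding points $y$ and $y'$ both lie in
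  $\Wu(x)\cap\Wcs(p)$, so they coincide. Then $p$ and $p'$ both lie in
  $\Ws(y)\cap\Wcu(p)$.

  Choose $\eta>0$ so that $\phi$ has no periodic orbit of length at most
  $4\eta$. By \eqref{once}, the map
  \[
    \iota:P\times(-2\eta,2\eta)\to\tM\times\tM,\qquad
    ((x,p),t)\mapsto(x,\phi_tp)
  \]
  is injective. By invariance of domain, it is an open embedding. The image of
  $P\times[-\eta,\eta]$ is closed because $P$ is. We may therefore define a
  continuous map $\tM\times\tM\to\R/2\eta\Z$ which equals $t$ on this image and
  $\eta$ elsewhere. Since $\tM\times\tM$ is simply connected and $P$ is
  connected, this map has a lift $F$ to $\R$ which vanishes on $P$. The zero set
  of $F$ is exactly $P$, and $F(x,\phi_tx)=t$ for $|t|\le\eta$.

  By \eqref{once}, $F(x,\phi_tx)=0$ only if $\phi_tx=x$. If $x$ had least period
  $\ell>0$, this function of $t$ would be positive just after $0$ and negative
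  just before $\ell$, with no zero in between. So there are no periodic orbits,
  and the statement about signs follows.

  Finally, suppose $\phi_{t_k}x\to z$ with $t_k\to\infty$. For large $k$, the
  pair $(z,\phi_{t_k}x)$ lies in the image of $\iota$, so
  $(z,\phi_{t_k-s_k}x)\in P$ for some $|s_k|<2\eta$. By \eqref{once}, $t_k-s_k$
  is independent of $k$, which is absurd. Hence the leaf is unbounded.
\end{proof}

We do not yet know that every long center segment has its pair of endpoints far
from $P$. However, some iterate of the segment does.

\begin{lemma}\label{deep}
  There is $0<\epsilon<1/2$ with the following property. There are pairs of
  points $x$ and $w\in\Wc(x)$, with $R=d(x,w)$ arbitrarily large, such that
  neither $(p,w)$ nor $(w,p)$ lies in $P$ for any $p\in B(x,\epsilon R)$.
\end{lemma}

\begin{proof}
  Put $\theta(n)=\max\{\gamma^n,\hat\gamma^n\}$ for $n\in\Z$. Then $\theta\ge1$
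  and $\theta(m+n)\le\theta(m)\theta(n)$. By Lemma \ref{sides}, there are $x_0$
  and $w_0\in\Wc(x_0)$ as far apart as we like. The number
  \[
    \psi=\sup_{n\in\Z}\frac{D_n(x_0,w_0)}{\theta(n)}
  \]
  lies between $d(x_0,w_0)$ and $d_c(x_0,w_0)$. Choose $m$ with
  $D_m(x_0,w_0)\ge\psi\,\theta(m)/2$, and put $x=f^mx_0$ and $w=f^mw_0$. Then
  $R\ge d(x_0,w_0)/2$, and for all $n\in\Z$,
  \[
    D_n(x,w)\le\psi\,\theta(m+n)\le2\theta(n)R.
  \]

  Fix $k$, independent of the points, such that
  \[
    Q\inv\mu^k-1>4(2\gamma^k+1)\quad\text{and}\quad
    Q\inv\lambda^{-k}-1>4(2\hat\gamma^{-k}+1),
  \]
  and let $\epsilon=\Lambda^{-k}<1/2$. If $p\in B(x,\epsilon R)$, then
  $d(p,w)\ge R/2$ and
  \[
    D_{\pm k}(p,w)\le(2\theta(\pm k)+1)R.
  \]
  If $(p,w)$ or $(w,p)$ were in $P$, its value of $T$ would be at least $R/4$.
  This contradicts \eqref{su}.
\end{proof}

The last ingredient is a version of the familiar polynomial estimates for
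expanding foliations; compare \cite[Section 2]{ham-poly}.

\begin{lemma}\label{cover}
  There is $e>0$ such that, if $X\subset\tM$ is covered by $k$ unit balls and
  $T\ge2$, then each of $\Wu_T(X)$ and $\Ws_T(X)$ is covered by at most $kT^e$
  unit balls.
\end{lemma}

\begin{proof}
  As $M$ is compact, there is $c$ such that every ball of radius
  $\max\{\Lambda,2\}$ is covered by $c$ unit balls. Let
  $n=\lceil\log T/\log\mu\rceil$. Then $\Wu_T(X)\subset f^n(\Wu_1(f^{-n}X))$,
  and this set is covered by $kc^{2n+1}$ unit balls. The stable case is
  symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}.]
  Take $x$, $w$, and a large $R$ from Lemma \ref{deep}, and let
  $B=B(x,\epsilon R)$. By Lemma \ref{sides}, $F(x,w)$ and $F(w,x)$ have opposite
  signs. Since $B$ is connected, after replacing $F$ by $-F$ if necessary,
  \[
    F(p,w)>0>F(w,p)\quad\text{for all } p\in B.
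  \]
  For $p\in B$, let $\sigma_p$ be a shortest path from $p$ to $w$. Its length is
  at most $2R$, and each of its points is within $3R$ of every point of $B$. Put
  $T=3C_0R$, and consider a pair $(a,b)\in B\times B$.

  \smallskip
  \noindent{\bf Case One:} $F(a,b)\ge0$. Since $F(w,b)<0$, some $a'\in\sigma_a$
  has $(a',b)\in P$. By \eqref{proper},
  \[
    b\in\Ws_T(\Wu_T(\sigma_a)).
  \]

  \noindent{\bf Case Two:} $F(a,b)\le0$. Since $F(a,w)>0$, some $b'\in\sigma_b$
  has $(a,b')\in P$. By \eqref{proper},
  \[
    a\in\Wu_T(\Ws_T(\sigma_b)).
  \]

  By Lemma \ref{cover}, the two sets on the right have volume at most
  $CR^{2e+1}$, with $C$ independent of $a$, $b$, and $R$. Apply Fubini's
  theorem, integrating first over $b$ in Case One and first over $a$ in Case
  Two. This gives $\vol(B)^2\le2CR^{2e+1}\vol(B)$, that is,
  \[
    \vol B(x,\epsilon R)\le2CR^{2e+1}.
  \]
  Since $R$ is arbitrarily large and $\Gamma$ acts cocompactly, the ball of
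  radius $n$ in $\Gamma$ has at most $C'n^{2e+1}$ elements for infinitely many
  $n$. A finitely generated group satisfying such a bound for infinitely many
  $n$ is virtually nilpotent. This is Gromov's theorem \cite{Gromov}, in the
  form proved by L.~van den Dries and A.~Wilkie \cite{vdDW}.
\end{proof}

\section{Conjugacy}\label{conjugacy}

We now prove Theorem \ref{class}. The proof combines global shadowing, in the
manner of J.~Franks \cite{Franks}, with F.~B.~Fuller's averaging argument
\cite{Fuller}. The use of averaging to construct leaf conjugacies follows
\cite{ham-torus}.

By Theorem \ref{main}(a), $f$ has Global Product Structure. In particular,
$\Wcs(z)\cap\Wcu(z)=\Wc(z)$. Indeed, if $p$ lies in the intersection, then
$\Ws(p)$ meets $\Wc(z)$, and can only do so at $p$. Fix $o\in\tM$. The map
\begin{equation}\label{coords}
  \Wu(o)\times\Ws(o)\times\R\to\tM,\qquad
  (\xi,\zeta,t)\mapsto\phi_t\bigl(\Ws(\xi)\cap\Wcu(\zeta)\bigr)
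\end{equation}
is a continuous bijection, hence a homeomorphism. It identifies the spaces of
center-stable, center-unstable, and center leaves with $\Wu(o)$, $\Ws(o)$, and
their product. Strong leaves are homeomorphic to Euclidean spaces. So $M$ is
aspherical, and $\Gamma$ is torsion-free.

\begin{defn}
  Let $N$ be a simply connected nilpotent Lie group. A map $v\mapsto a\,\alpha(v)$,
  with $a\in N$ and $\alpha$ an automorphism, is \emph{affine} with \emph{linear
  part} $\alpha$. An \emph{infranilmanifold} is a compact quotient of $N$ by a
  free, properly discontinuous action of a group of affine maps whose linear
  parts form a finite group.
\end{defn}

Every finitely generated, torsion-free, virtually nilpotent group acts in this
way on some $N$, and each of its automorphisms is conjugation by an affine map
\cite{LR,Dekimpe}. By Theorem \ref{nilpotent}, we obtain such an action of
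$\Gamma$, and an affine map $A$ with linear part $\alpha$ such that
$A\circ g=\Phi(g)\circ A$. Give $N$ a left-invariant metric preserved by
$\Gamma$.

The closed manifolds $\Gamma\backslash N$ and $M$ are aspherical with the same
fundamental group. Hence they have the same dimension, and there is a continuous
equivariant map $q:N\to\tM$. Every such map is a quasi-isometry. Every such map
is also surjective, since it covers a homotopy equivalence, which has degree one
modulo two. By equivariance, $q\circ A^m$ and $f^m\circ q$ are a bounded distance
apart for each fixed $m\in\Z$.

Using Proposition \ref{nilspec}, fix regular numbers $\nu\in(\gamma,\mu)$ and
$\hat\nu\in(\lambda,\hat\gamma)$. For $v\in N$, define
\begin{align*}
  G^{cs}(v)&=\{y\in\tM: d(qA^kv,f^ky)=O(\nu^k)\text{ as }k\to+\infty\},\\
  G^{cu}(v)&=\{y\in\tM: d(qA^kv,f^ky)=O(\hat\nu^k)\text{ as }k\to-\infty\}.
\end{align*}

\begin{lemma}\label{shadow}
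  The set $G^{cs}(v)$ is a single center-stable leaf and depends continuously on
  $v$. The corresponding statement holds for $G^{cu}(v)$.
\end{lemma}

\begin{proof}
  The set $G^{cs}(v)$ is a union of center-stable leaves. By \eqref{basic}, it
  meets each unstable leaf at most once. By Global Product Structure, it
  contains at most one leaf.

  By \eqref{linear}, there is $m$ such that
  $d(f^{-m}x,f^{-m}L)\le\frac12(d(x,L)+1)$ for every point $x$ and center-stable
  leaf $L$. Put $x_j=qA^{jm}v$. Choose $b$, independent of $v$ and $j$, with
  $d(x_j,f^{-m}x_{j+1})\le b$. For $j\ge0$, let $S_j(v)$ be the set of
  center-stable leaves $L$ with
  \[
    d(x_j,f^{jm}L)\le2b+1.
  \]
  These are non-empty compact subsets of the leaf space, and the choice of $m$
  gives $S_{j+1}(v)\subset S_j(v)$. Let $L$ lie in all of them, and choose
  $z_j\in L$ with $d(x_j,f^{jm}z_j)\le2b+1$. Then $D_{jm}(z_j,z_{j+1})$ is
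  bounded, so \eqref{tame} yields
  \[
    D_{km}(z_0,z_k)\le\sum_{j=0}^{k-1}C'\nu^{(k-j)m}=O(\nu^{km}).
  \]
  Therefore $z_0\in G^{cs}(v)$, and $G^{cs}(v)$ is the only element of
  $\bigcap_jS_j(v)$. Each condition $L\in S_j(v)$ is closed in $(v,L)$, and
  $S_0(v)$ stays in a compact set when $v$ does. This proves continuity.
\end{proof}

Thus $G(v)=G^{cs}(v)\cap G^{cu}(v)$ is a center leaf depending continuously on
$v$. From the definitions, $G$ is $\Gamma$-equivariant and $G\circ A=f\circ G$.

\begin{lemma}\label{straighten}
  There are a non-zero vector $Z$ in the Lie algebra of $N$ and an equivariant
  homeomorphism $h:N\to\tM$ such that $h(v\exp(\R Z))=G(v)$ for all $v$. The line
  $\R Z$ is preserved by $\alpha$ and by the linear parts of $\Gamma$.
\end{lemma}

\begin{proof}
  Let $N^{cs}$ be the subgroup of those $v\in N$ with $d(1,\alpha^kv)=O(\nu^k)$
  as $k\to+\infty$. Define $N^{cu}$ in the same way, with $\hat\nu$ and
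  $k\to-\infty$, and put $N^c=N^{cs}\cap N^{cu}$. Since $q$ is a quasi-isometry
  and $d(A^kv,A^kv')=d(1,\alpha^k(v\inv v'))$, the fibers of $G$ are the left
  cosets of $N^c$. In particular, $N^c$ is closed. Since $A$ and $\Gamma$ permute
  the fibers, their linear parts preserve $N^c$.

  Let $y(v)=\Wu(qv)\cap G^{cs}(v)$ and $h_0(v)=\Ws(y(v))\cap G^{cu}(v)$. Then
  $h_0(v)\in G(v)$. The map $h_0$ is continuous and equivariant, hence a
  surjective quasi-isometry. So $G$ induces a continuous bijection from $N/N^c$
  to the space of center leaves, which is homeomorphic to $\R^{\dim M-1}$. By
  invariance of domain and Baire's theorem, a continuous bijection between
  manifolds is a homeomorphism. Hence $N^c$ is one-dimensional, and it is
  connected because $N/N^c$ is simply connected. Write $N^c=\exp(\R Z)$.

  Let $\tau:\tM\to\R$ be the last coordinate in \eqref{coords}. As $h_0$ is a
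  quasi-isometry, there is $T$ such that $h_0(v\exp(TZ))\ne h_0(v\exp(-TZ))$ for
  all $v$. Define $h(v)$ as the point of $G(v)$ with
  \[
    \tau(h(v))=\frac1{2T}\int_{-T}^T\tau\bigl(h_0(v\exp(tZ))\bigr)\,dt.
  \]
  The map $h$ is continuous. Deck transformations preserve center arc length,
  and their linear parts send $Z$ to $\pm Z$, so $h$ is equivariant and
  therefore surjective. The derivative of $t\mapsto\tau(h(v\exp(tZ)))$ at $t=0$
  is
  \[
    \frac{\tau(h_0(v\exp(TZ)))-\tau(h_0(v\exp(-TZ)))}{2T}\ne0.
  \]
  So $h$ is injective on each coset. Distinct cosets go to distinct leaves, and
  hence $h$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}.]
  By Lemma \ref{straighten}, it only remains to show that $A$ is partially
  hyperbolic with center direction $Z$. Regard $\alpha$ as a map of the Lie
  algebra, and write $\alpha Z=\kappa Z$. We have
  \[
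    h\inv fh(v)=A(v)\exp(b(v)Z),
  \]
  where $|b|$ is continuous and $\Gamma$-invariant, hence bounded. If two points
  on a coset differ by $\exp(tZ)$, their images under $h\inv fh$ differ by
  $\exp(t'Z)$ with $t'=\kappa t+O(1)$. If $|\kappa|>\gamma$ and $t$ is large, the
  parameter therefore grows like $|\kappa|^k$ under iteration. However, center
  arcs of $f$ grow at most like $\gamma^k$, and $h\inv$ takes center arcs of
  length at most one to arcs of bounded length. Hence $|\kappa|\le\gamma$.
  Similarly, $|\kappa|\ge\hat\gamma$.

  Suppose $X$ lies in the sum of the generalized eigenspaces of $\alpha$ with
  moduli in $(\hat\nu,\nu)$. The bound $d(1,\exp(\alpha^kX))\le\|\alpha^kX\|$
  shows that $\exp X\in N^c$. So this sum is exactly $\R Z$. Since $G^{cs}$ and
  $G^{cu}$ are not constant, $N^{cs}$ and $N^{cu}$ are proper subgroups. The
  same bound then shows that $\alpha$ has an eigenvalue of modulus at least
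  $\nu$ and one of modulus at most $\hat\nu$.

  The three groups of eigenvalues define a left-invariant partially hyperbolic
  splitting. As $\alpha$ normalizes the finite group of linear parts of
  $\Gamma$, a power of $\alpha$ commutes with that group. The splitting
  therefore descends to $\Gamma\backslash N$, and $h$ descends to a leaf
  conjugacy.
\end{proof}

\section{Examples}\label{examples}

We finish by proving Theorem \ref{introex}. The construction adds three
generators to the Borel--Smale example discussed in \cite[Section 5]{ham-qi}.
Let $\n$ be the Lie algebra with basis $C$ and $X_i,Y_i,V_i,Z_i$ for $i=1,2$,
whose non-zero brackets are determined by
\[
  [X_i,Y_i]=[C,V_i]=Z_i,
\]
and let $N$ be the corresponding simply connected group. Let
$\mathcal O=\Z[\sqrt2]$, with conjugation $a\mapsto\bar a$. Write
$\mathcal OX=\{aX_1+\bar aX_2:a\in\mathcal O\}$, and similarly for $Y$, $V$, and
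$Z$. The formula $\exp U\exp U'=\exp(U+U'+\frac12[U,U'])$ shows that
\[
  \Gamma=\exp\bigl(\Z C+\mathcal OX+\mathcal OY+\mathcal OV
  +\tfrac12\mathcal OZ\bigr)
\]
is a lattice. Let $\omega=3+2\sqrt2$, so that $\bar\omega=\omega\inv$, and put
$\omega_1=\omega$ and $\omega_2=\omega\inv$. The automorphism
\[
  C\mapsto C,\quad X_i\mapsto\omega_iX_i,\quad Y_i\mapsto\omega_iY_i,\quad
  V_i\mapsto\omega_i^2V_i,\quad Z_i\mapsto\omega_i^2Z_i
\]
preserves $\Gamma$. It induces a partially hyperbolic map of
$\Gamma\backslash N$ with
\[
  \Eu=\langle X_1,Y_1,V_1,Z_1\rangle,\quad\Ec=\langle C\rangle,\quad
  \Es=\langle X_2,Y_2,V_2,Z_2\rangle.
\]
The lifted leaves are left cosets of the corresponding subgroups. By
\eqref{guiv}, the distance from the identity to $\exp(xX_i+yY_i+vV_i+zZ_i)$ is
comparable at large scales to $|x|+|y|+|v|+|z|^{1/2}$, whether it is measured in
$N$ or inside the leaf. Likewise, the distance to $\exp(tC)$ is comparable to
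$|t|$. So all three foliations are quasi-isometric.

Let $\Gamma'\subset\Gamma$ have finite index. The center leaf through the point
$\Gamma'\exp(aV_1)$, $a\in\R$, is a circle exactly when
\[
  \exp(aV_1)\exp(tC)\exp(-aV_1)=\exp(tC-atZ_1)
\]
lies in $\Gamma'$ for some $t\ne0$. This holds for $a=0$. It fails for every
$a\ne0$, because $\frac12\mathcal OZ$ contains no non-zero multiple of $Z_1$.
Thus the center leaf through the identity is a circle which is accumulated by
lines. Its holonomy is non-trivial, since otherwise all nearby leaves would be
circles.

\end{document}
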